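\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
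\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf Multiplicities of characters of Levi subalgebras\\
and stable Schur positivity\\ for exceptional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove monotonicity theorems for the multiplicities of one-dimensional
modules of a Levi subalgebra. They imply the Schur positivity conjecture of
Chari, Fourier and Sagaki in the stable range, for all exceptional simple
Lie algebras and on every face of the dominant chamber.
\end{abstract}

\section{Introduction.}

A tensor product of two irreducible modules over a simple Lie algebra is
expected to grow when the two highest weights are moved toward each other with
their sum kept fixed. For $\fsl_n$, the case in which both are moved to their
midpoint is Okounkov's Schur log-concavity conjecture \cite{Ok}, proved in
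\cite{LPP}. The general statement for $\fsl_n$ is a conjecture of Lam,
Postnikov and Pylyavskyy (see \cite{DP}), recently proved by Speyer \cite{Sp}.
Chari, Fourier and Sagaki \cite{CFS} formulated the conjecture in all types.
They verified it for $\fsl_3$, and when the sum is a multiple of a minuscule
weight. For rank two see \cite{BK}, and for related recent work see
\cite{BJ,DFA}. Our aim is to prove the conjecture for the exceptional Lie
algebras in the stable range. This means that the constituent being counted is
small compared with the nonzero coordinates of the sum, while the set of
vanishing coordinates is unrestricted.

To state the results, let $\g$ be a complex simple Lie algebra with root system
$\Delta$, simple roots $\alpha_i$, $i\in I$, and Weyl group $W$. Write
$V(\lambda)$ for the irreducible module with dominant integral highest weight
$\lambda$, and $\lambda^*$ for the highest weight of its dual. For pairs of
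dominant integral weights, write $(\lambda,\mu)\preceq(\lambda',\mu')$ if
$\lambda+\mu=\lambda'+\mu'$ and
\[
\min\{\lambda(\alpha^\vee),\mu(\alpha^\vee)\}\le
\min\{\lambda'(\alpha^\vee),\mu'(\alpha^\vee)\}
\quad\text{for all positive roots }\alpha .
\]
The conjecture of \cite{CFS} for two factors asserts that then
\begin{equation}\tag{$\ast$}\label{eq:cfs}
[V(\lambda)\otimes V(\mu):V(\nu)]\le[V(\lambda')\otimes V(\mu'):V(\nu)]
\end{equation}
for every $\nu$. Put $\ell(\nu):=\max\{\nu(\alpha^\vee)\mid\alpha\in\Delta\}$.

\begin{ithm}\label{ithm:tensor}
Let $\g$ be of exceptional type, let $(\lambda,\mu)\preceq(\lambda',\mu')$, and
set $\sigma:=\lambda+\mu$, $J:=\{i\in I\mid\sigma(\alpha_i^\vee)=0\}$. In type
$E_6$, assume that $J$ is stable under the diagram automorphism. Then
\eqref{eq:cfs} holds for every $\nu$ such that
\[
\ell(\nu)\le(\lambda'+\mu'^{*})(\alpha_i^\vee)+1
\quad\text{for all } i\in I\setminus J .
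\]
\end{ithm}

Outside type $E_6$ we have $\lambda'+\mu'^{*}=\sigma$, so the bound depends only
on $\sigma$. The following consequence needs no assumption on $J$.

\begin{icor}\label{icor:stable}
Let $\g$ be of exceptional type, let $(\lambda,\mu)\preceq(\lambda',\mu')$, and
set $\sigma:=\lambda+\mu$. For every $\nu$ and every integer $N>\ell(\nu)$,
\[
[V(\lambda+N\sigma)\otimes V(\mu+N\sigma):V(\nu)]\le
[V(\lambda'+N\sigma)\otimes V(\mu'+N\sigma):V(\nu)].
\]
\end{icor}

We do not prove \eqref{eq:cfs} for $\nu$ beyond the bound of
Theorem~\ref{ithm:tensor}, so the full conjecture in the exceptional types is
not settled here.

Theorem~\ref{ithm:tensor} comes from inequalities for branching multiplicities,
which hold with no restriction on size. Let $\fl$ be a Levi subalgebra
containing a fixed Cartan subalgebra, and let $X(\fl)$ be the lattice of
integral weights that extend to characters of $\fl$. For a finite-dimensional
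$\g$-module $V$ and $\chi\in X(\fl)$, set
\[
m^{\fl}_V(\chi):=\dim\{v\in V\mid xv=\chi(x)v\text{ for all }x\in\fl\}.
\]
If $\fl$ is the Cartan subalgebra, which corresponds to regular $\sigma$, these
are weight multiplicities, and it is classical that they decrease along the
dominance order on dominant weights. For other $\fl$ this is false. For
example, if $\fl=\fso_2\times\fso_3\subset\fso_5$ and $V=\BC^5$, then the
dominant short root has multiplicity $1$ and the trivial character has
multiplicity $0$. The following is what remains true.

\begin{ithm}\label{ithm:levi}
Let $\g$ be of type $G_2$, $F_4$, $E_7$ or $E_8$, and let $\fl$ be an arbitrary
Levi subalgebra. Suppose that $\kappa,\delta\in X(\fl)$ satisfy
$\kappa(\alpha^\vee)\delta(\alpha^\vee)\ge0$ for all $\alpha\in\Delta$. Then
$m^{\fl}_V(\kappa+\delta)\le m^{\fl}_V(\kappa-\delta)$ for every
finite-dimensional $\g$-module $V$.
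\end{ithm}

The main ingredient is uniform in type. Let $G$ be the simply connected group
of $\g$, and let $L$ be the Levi subgroup with Lie algebra $\fl$.

\begin{ithm}\label{ithm:bir}
Let $P$ be a parabolic subgroup with Levi factor $L$, and assume that the moment
map $T^*(G/P)\to\g$ is birational onto its image. Let
$\delta_1,\dots,\delta_r\in X(\fl)$ be dominant for $P$, and let
$w_1,\dots,w_r\in N_G(L)$. Then, for every finite-dimensional $\g$-module $V$,
\[
m^{\fl}_V(\delta_1+\dots+\delta_r)\le m^{\fl}_V(w_1\delta_1+\dots+w_r\delta_r).
\]
\end{ithm}

We realize both sides as multiplicities in spaces of sections over cotangent
bundles, following McGovern \cite{Mc} and Broer \cite{Br}. The cotangent bundles
attached to different parabolic subgroups with the same Levi factor are compared
through their common deformation, as in Namikawa's work \cite{Na}. The new point
is that the leading terms of this deformation give homomorphisms of line
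bundles, which can be multiplied together when the moment map is birational. For
Borel subgroups, Broer \cite{Br} used multiplication by semi-invariants in a
similar way. Our argument is graded, and so it also gives an inequality between
parabolic Kostka--Foulkes polynomials (Corollary~\ref{cor:graded}).

In \S\ref{sec:prelim} we collect notation and the known results that we use. In
\S\ref{sec:limit} we construct the maps between cotangent bundles and the
homomorphisms of line bundles. In \S\ref{sec:main} we prove
Theorems~\ref{ithm:bir} and \ref{ithm:levi}, and then turn to tensor products
and to Kostka--Foulkes polynomials.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Levi subalgebras and their characters.}

From now on $\g$ is a complex semisimple Lie algebra with Cartan subalgebra
$\ft$, and $G$ is the corresponding simply connected group. All $\g$-modules
denoted by $V$ are finite-dimensional. Simple roots are numbered as in
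\cite{Bo}. Levi subalgebras always contain $\ft$, and $\fl_J$ is the one with
simple roots $\alpha_j$, $j\in J$. The center of $\fl$ is denoted by $\fz$. We
identify $X(\fl)$ with the character group of $L$, and we write $m_V$ for
$m^{\fl}_V$ when $\fl$ is clear.

Let $\mathcal P(L)$ be the set of parabolic subgroups with Levi factor $L$. For
$P\in\mathcal P(L)$, let $U_P$ be its unipotent radical and $\fu_P$ the Lie
algebra of $U_P$. We write $p\mapsto\bar p$ for the projection $P\to L$, and set
$\chi(p):=\chi(\bar p)$. A character $\delta\in X(\fl)$ is \emph{$P$-dominant}
if $\delta(\alpha^\vee)\ge0$ for every root $\alpha$ of $\fu_P$. In that case
there is an irreducible $G$-module $V_\delta$ with a nonzero vector $v_\delta$ on
which $P$ acts by $\delta$. Every character is $P$-dominant for some
$P\in\mathcal P(L)$.

Fix $\xi\in\fz$ with centralizer $\fl$. For $P\in\mathcal P(L)$, the orbit map
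$U_P\to\xi+\fu_P$ is an isomorphism of varieties. Hence there is an isomorphism
$n_P:\fu_P\to U_P$ with
\begin{equation}\label{eq:n}
\Ad(n_P(x))\xi=\xi+x .
\end{equation}
The formula $p*x:=\Ad(p)(\xi+x)-\xi$ defines an affine action of $P$ on $\fu_P$
whose linear part is $\Ad$. Since $p\,n_P(x)\,\bar p^{-1}$ lies in $U_P$ and
sends $\xi$ to $\xi+p*x$, we have
\begin{equation}\label{eq:cocycle}
n_P(p*x)=p\,n_P(x)\,\bar p^{-1}.
\end{equation}

\subsection{Line bundles on cotangent bundles.}

For $P\in\mathcal P(L)$, set
\[
Y_P:=G\times^P\fu_P=\{(gP,y)\in G/P\times\g\mid y\in\Ad(g)\fu_P\}\cong T^*(G/P),
\]
and let $\pi_P:Y_P\to\g$ be the second projection. The variety $Y_P$ is smooth
and irreducible of dimension $\dim G/L$. By Richardson \cite{Ri}, $P$ has a dense
orbit in $\fu_P$. If $e$ lies in this orbit, then $\pi_P$ is generically finite
onto its image, of degree $[G_e:P_e]$.

For $\chi\in X(\fl)$, let $\CL_P(\chi)$ be the equivariant line bundle on $Y_P$
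whose sections are the functions $f$ on $G\times\fu_P$ with
$f(gp,\Ad(p)^{-1}x)=\chi(p)f(g,x)$. Its space of global sections
$\Gamma_P(\chi)=\bigoplus_{d\ge0}\Gamma_P(\chi)_d$ is a $G$-module, graded by the
degree in $x$. If $\delta$ is $P$-dominant, then $\CL_P(-\delta)$ is the
subbundle of $Y_P\times V_\delta$ with fiber $\BC gv_\delta$ at $(gP,y)$.
Moreover,
\begin{equation}\label{eq:broer}
H^i(Y_P,\CL_P(\delta))=0\quad\text{for $i>0$ and $P$-dominant $\delta$}
\end{equation}
by \cite[Theorem~2.2]{Br}. The next consequence is well known.

\begin{lem}\label{lem:sections}
If $\chi$ is $P$-dominant, then $[\Gamma_P(\chi):V^*]=m_V(\chi)$ for every
irreducible $V$.
\end{lem}

\begin{proof}
Let $M$ be the space of $f\in\BC[G]$ with $f(gl)=\chi(l)f(g)$ for $l\in L$. The
Peter--Weyl theorem gives $[M:V^*]=m_V(\chi)$. By \eqref{eq:cocycle}, the formula
$F(g,x):=f(g\,n_P(x))$ identifies $M$ with the space of functions $F$ on
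$G\times\fu_P$ such that $F(gp,p^{-1}*x)=\chi(p)F(g,x)$. Those $F$ of degree at
most $d$ in $x$ are the global sections of a vector bundle $\mathcal A_d$ on
$G/P$. The sum of the quotients $\mathcal A_d/\mathcal A_{d-1}$ is the direct
image of $\CL_P(\chi)$. By \eqref{eq:broer} and induction on $d$, we have
$H^1(G/P,\mathcal A_d)=0$ for all $d$. Therefore the associated graded module of
$M$ is $\Gamma_P(\chi)$, and the lemma follows by complete reducibility.
\end{proof}

\subsection{Birational pairs.}

\begin{dfn}
The pair $(\g,\fl)$ is \emph{birational} if $\pi_P$ is birational onto its image
for some $P\in\mathcal P(L)$.
\end{dfn}

\begin{lem}\label{lem:list}
The following pairs are birational.
\begin{enumerate}
\item[{\rm(1)}] $(\fso_N,\ \fgl_{a_1}\times\dots\times\fgl_{a_r}\times\fso_{a_0})$,
where $a_s\le a_0$ for all $s$.
\item[{\rm(2)}] $(\fsp_{2a},\fgl_a)$ and $(\fso_{4a},\fgl_{2a})$.
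\item[{\rm(3)}] $(\fso_{12},\fgl_3\times\fgl_3)$.
\item[{\rm(4)}] $\g=E_6$ and $\fl$ of type $A_5$, $2A_2+A_1$ or $2A_2$.
\item[{\rm(5)}] $\g=E_7$ and $\fl$ of type $A_6$, $A_4+A_2$ or $E_6$.
\item[{\rm(6)}] $\g=E_8$ and $\fl$ of type $D_7$, $A_7$, $A_4+A_3$ or $D_5+A_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $(e,h,f)$ is an $\fsl_2$-triple such that $\ad h$ has even
eigenvalues and kernel $\fl$. Let $P$ be the parabolic subgroup defined by the
nonnegative eigenvalues. Then the $P$-orbit of $e$ is dense in $\fu_P$ and
$G_e\subset P$ (see \cite[Chapters~3 and 7]{CM}). So $(\g,\fl)$ is birational.

For (1), order the blocks so that $a_0\ge a_1\ge\dots\ge a_r$. Take the nilpotent
element, with odd Jordan blocks only, for which $h$ has the eigenvalue $\pm2s$
with multiplicity $a_s$ on $\BC^N$. For (2), take all Jordan blocks of size $2$.
For (4)--(6), we use the following orbits from the tables in \cite[\S8.4]{CM}.
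Their weighted Dynkin diagrams have the label $2$ at the indicated nodes and $0$
elsewhere.
\[
\begin{array}{l|llll}
E_6 & A_2:\{2\} & D_4(a_1):\{4\} & D_4:\{2,4\} & \\
E_7 & A_2+3A_1:\{2\} & A_3+A_2+A_1:\{5\} & (3A_1)'':\{7\} & \\
E_8 & 2A_2:\{1\} & D_4(a_1)+A_2:\{2\} & E_8(a_7):\{5\} & A_4+A_2:\{6\}
\end{array}
\]
In case (3), the Richardson element $e$ has Jordan type $(4,4,3,1)$ by
\cite[Theorem~7.3.3]{CM}. By \cite[Theorem~6.1.3]{CM}, the reductive part of its
centralizer in $SO_{12}$ is $Sp_2\times S(O_1\times O_1)$. So this centralizer is
generated by its identity component and the central element $-1$. Both lie in the
parabolic subgroup, and hence the degree is $1$.
\end{proof}

\subsection{Two branching laws for orthogonal Lie algebras.}\label{subsec:branch}

We write weights of $\fso_{2n}$ in the usual coordinates $\ve_1,\dots,\ve_n$.
The coordinates of an integral weight are all in $\BZ$ or all in $\frac12+\BZ$.
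Put $\langle l\rangle:=z^l+z^{l-2}+\dots+z^{-l}$ for $l\in\BZ_{\ge0}$.

The first law describes the restriction from $\fso_{2k+2}$ to
$\fso_{2k}\times\fso_2$; see \cite[Theorem~1.1]{Ts}, and \cite{Mo} for a
treatment that includes the spin weights. The irreducible $\fso_{2k}$-module of
highest weight $\tau$ occurs in $V(\nu)$ if and only if $\tau_1-\nu_1\in\BZ$ and
\begin{equation}\label{eq:interlace}
\nu_s\ge\tau_s\ge|\nu_{s+2}|\quad(1\le s\le k-1),\qquad \nu_k\ge|\tau_k| .
\end{equation}
The $\fso_2$-character of its multiplicity space is then
$z^{l_{k+1}}\langle l_1\rangle\cdots\langle l_k\rangle$. Here, with
$\tau_0:=\infty$,
\begin{equation}\label{eq:ls}
\begin{aligned}
l_s&=\min\{\nu_s,\tau_{s-1}\}-\max\{|\nu_{s+1}|,|\tau_s|\}\quad(1\le s\le k),\\
l_{k+1}&=\sgn(\nu_{k+1}\tau_k)\min\{|\nu_{k+1}|,|\tau_k|\}.
\end{aligned}
\end{equation}

The second law is in Kr\"amer's table \cite{Kr}. Let $k\ge3$ be odd. The
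irreducible $\fso_{2k}$-module of highest weight $\tau$ has a nonzero
$\fsl_k$-invariant vector if and only if
\begin{equation}\label{eq:pairs}
\tau_1=\tau_2,\quad\tau_3=\tau_4,\quad\dots,\quad\tau_{k-2}=\tau_{k-1},
\end{equation}
and this vector is then unique up to a scalar. Its weight is
$(\tau_k,\dots,\tau_k)$. Indeed, it is a Cartan product of the invariant vectors
in the modules $\bigwedge^{2s}\BC^{2k}$, $2s\le k-3$, which have weight $0$, and
those in the two half-spin modules, which have weights
$\pm(\frac12,\dots,\frac12)$.

\section{Limit maps between cotangent bundles.}\label{sec:limit}

In this section $L$ is an arbitrary Levi subgroup, and $P,Q\in\mathcal P(L)$.

\subsection{Definition of limit maps.}

Let $\delta\in X(\fl)$ be $P$-dominant. The map $x\mapsto n_Q(x)v_\delta$ from
$\fu_Q$ to $V_\delta$ is polynomial and nonzero. We denote its homogeneous
component of highest degree by
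\[
b_\delta:\fu_Q\longrightarrow V_\delta .
\]

\begin{lem}\label{lem:b}
We have $b_\delta(\Ad(q)x)=\delta(q)^{-1}\,q\,b_\delta(x)$ for $q\in Q$ and
$x\in\fu_Q$.
\end{lem}

\begin{proof}
By \eqref{eq:cocycle}, $n_Q(q*x)v_\delta=\delta(q)^{-1}q\,n_Q(x)v_\delta$. The
difference $q*x-\Ad(q)x$ does not depend on $x$. So the assertion follows by
comparing the components of highest degree.
\end{proof}

Since $G/P$ is projective, the limit
\[
\psi(x):=\lim_{t\to\infty}n_Q(tx)P\in G/P
\]
exists for every $x\in\fu_Q$.

\begin{lem}\label{lem:psi}
Let $x\in\fu_Q$, and write $\psi(x)=gP$.

\noindent{\rm(1)} For every $P$-dominant $\delta$, we have
$b_\delta(x)\in\BC gv_\delta$.

\noindent{\rm(2)} We have $x\in\Ad(g)\fu_P$.
\end{lem}

\begin{proof}
(1) We may assume that $b_\delta(x)\ne0$. As $t\to\infty$, the line
$\BC\,n_Q(tx)v_\delta$ then tends both to $\BC b_\delta(x)$ and to $\BC gv_\delta$.

(2) The subspace $\fz+\fu_P$ is $P$-stable, so the set
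\[
Z:=\{(g'P,y)\in G/P\times\g\mid y\in\Ad(g')(\fz+\fu_P)\}
\]
is closed. By \eqref{eq:n}, it contains $(n_Q(tx)P,\ t^{-1}\xi+x)$ for all
$t\ne0$. Letting $t\to\infty$, we get $\Ad(g)^{-1}x=c+y$ with $c\in\fz$ and
$y\in\fu_P$. The operators $\ad(c+y)$ and $\ad c$ have the same eigenvalues.
Since $x$ is nilpotent, $c=0$.
\end{proof}

Let $\gamma\in X(\fl)$ be the sum of the roots of $\fu_P$, so that
$gP\mapsto\BC gv_\gamma$ embeds $G/P$ into $\mathbb P(V_\gamma)$. By
Lemmas~\ref{lem:b} and \ref{lem:psi}\,(1), $\psi$ is a $Q$-equivariant morphism on
the dense open set where $b_\gamma\ne0$. By Lemma~\ref{lem:psi}\,(2), we obtain a
rational map
\[
\varphi_{P,Q}:Y_Q\dashrightarrow Y_P,\qquad
[g,x]\longmapsto(g\psi(x),\Ad(g)x),
\]
which we call the \emph{limit map}. It commutes with $G$ and with dilations, and
$\pi_P\circ\varphi_{P,Q}=\pi_Q$. Its second component is everywhere defined, and
its first component is a rational map from a smooth variety to a projective one.
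Hence its domain of definition $Y'\subset Y_Q$ has complement of codimension at
least $2$.

The next lemma is known. We include the proof because it is now immediate.

\begin{lem}\label{lem:degree}
The map $\varphi_{P,Q}$ is dominant, and $\deg\pi_P=\deg\pi_Q$. In particular, if
$(\g,\fl)$ is birational, then $\pi_P$ is birational onto its image for every
$P\in\mathcal P(L)$.
\end{lem}

\begin{proof}
Since $\pi_Q$ is generically finite, so is $\varphi_{P,Q}$. It is dominant because
$\dim Y_P=\dim Y_Q$. Hence $\deg\pi_P$ divides $\deg\pi_Q$. Now exchange $P$ and $Q$.
\end{proof}

\subsection{Behavior of line bundles under limit maps.}

\begin{prop}\label{prop:theta}
Let $\delta\in X(\fl)$ be $P$-dominant. On $Y'$ there is a nonzero
$G$-equivariant homomorphism of line bundles
\[
\theta_\delta:\varphi_{P,Q}^*\CL_P(\delta)\longrightarrow\CL_Q(\delta),
\]
which is homogeneous of degree $\deg b_\delta$ with respect to dilations.
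\end{prop}

\begin{proof}
The total space of $\CL_Q(-\delta)$ is the quotient of $G\times\fu_Q\times\BC$ by
the relations $(g,x,c)\sim(gq,\Ad(q)^{-1}x,\delta(q)^{-1}c)$. By
Lemma~\ref{lem:b}, the assignment $(g,x,c)\mapsto c\,g\,b_\delta(x)$ defines a
homomorphism from $\CL_Q(-\delta)$ to the trivial bundle $Y_Q\times V_\delta$. It
is nonzero, $G$-equivariant and homogeneous of degree $\deg b_\delta$.

Over $Y'$, the bundle $\varphi_{P,Q}^*\CL_P(-\delta)$ is a subbundle of this
trivial bundle. By Lemma~\ref{lem:psi}\,(1), our homomorphism takes values in it
over a dense open set, and therefore over all of $Y'$. We take $\theta_\delta$ to
be the dual of the resulting map
$\CL_Q(-\delta)\to\varphi_{P,Q}^*\CL_P(-\delta)$.
\end{proof}

\section{Monotonicity of multiplicities.}\label{sec:main}

\subsection{Main results.}

We call $\kappa,\delta\in X(\fl)$ \emph{concordant} if
$\kappa(\alpha^\vee)\delta(\alpha^\vee)\ge0$ for all $\alpha\in\Delta$.
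Equivalently,
\begin{equation}\label{eq:concordant}
|(\kappa-\delta)(\alpha^\vee)|\le|(\kappa+\delta)(\alpha^\vee)|
\quad\text{for all }\alpha\in\Delta .
\end{equation}

\begin{dfn}
The pair $(\g,\fl)$ is \emph{monotone} if
$m_V(\kappa+\delta)\le m_V(\kappa-\delta)$ for all $V$ and all concordant
$\kappa,\delta\in X(\fl)$.
\end{dfn}

The pair $(\g,\g)$ is trivially monotone. The following two theorems contain
Theorems~\ref{ithm:bir} and \ref{ithm:levi}.

\begin{thm}\label{thm:bir}
Let $(\g,\fl)$ be birational.

\noindent{\rm(1)} Let $P\in\mathcal P(L)$, let $\delta_1,\dots,\delta_r$ be
$P$-dominant, and let $w_1,\dots,w_r\in N_G(L)$. Set $\chi:=\sum_s\delta_s$ and
$\chi':=\sum_sw_s\delta_s$. For every $Q\in\mathcal P(L)$ there is an injective
$G$-homomorphism $\Gamma_P(\chi)\to\Gamma_Q(\chi')$, homogeneous of some degree
$d\ge0$. Moreover, $m_V(\chi)\le m_V(\chi')$ for all $V$.

\noindent{\rm(2)} If some element of $W$ acts on $\fz$ as $-1$, then $(\g,\fl)$ is
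monotone.
\end{thm}

\begin{thm}\label{thm:exc}
Let $\g$ be of type $C_n$ $(n\ge1)$, $D_4$, $D_6$, $G_2$, $F_4$, $E_7$ or $E_8$.
Then $(\g,\fl)$ is monotone for every Levi subalgebra $\fl$.
\end{thm}

Many of the pairs in Theorem~\ref{thm:exc} are not birational, so two more tools
are needed. In \S\ref{subsec:reduction} we show that $\g$ may be replaced by a
semisimple subalgebra containing $\fl$. In \S\ref{subsec:key} we treat one family
of orthogonal pairs by a direct computation. The two theorems are then proved in
\S\ref{subsec:pf-bir} and \S\ref{subsec:pf-exc}.

\subsection{Two reduction lemmas.}\label{subsec:reduction}

\begin{lem}\label{lem:reduce}
Let $\fk=\fk_1\times\dots\times\fk_r$ be a semisimple subalgebra of $\g$
containing $\fl$. If every pair $(\fk_s,\fl\cap\fk_s)$ is monotone, then so is
$(\g,\fl)$.
\end{lem}

\begin{proof}
The algebra $\fl$ is the centralizer of $\fz$ in $\fk$. So it is the product of
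the Levi subalgebras $\fl\cap\fk_s\subset\fk_s$. Every coroot of $\fk_s$ is a
coroot of $\g$. Hence concordant elements of $X(\fl)$ restrict to concordant
elements of $X(\fl\cap\fk_s)$. As a $\fk$-module, $V$ is a direct sum of outer
tensor products $V_1\boxtimes\dots\boxtimes V_r$. On such a summand the
multiplicity of a character of $\fl$ is the product of the multiplicities of its
restrictions. Multiply the inequalities for the factors, and add over the summands.
\end{proof}

Let $\g$ be simple, and let $\beta$ be a long root. Denote by $\g^\beta$ the sum of
$\ft$ and the root spaces for $\pm\beta$ and for the roots orthogonal to $\beta$.
Its type is read off from the extended Dynkin diagram:
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
\g & D_4 & D_6 & G_2 & F_4 & E_7 & E_8\\ \hline
\g^\beta & 4A_1 & 2A_1+D_4 & 2A_1 & A_1+C_3 & A_1+D_6 & A_1+E_7
\end{array}
\end{equation}
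In each of these cases $\g^\beta$ is semisimple.

\begin{lem}\label{lem:long}
Let $\g$ be as in \eqref{eq:table}, and assume that Theorem~\ref{thm:exc} holds
for the simple factors of $\g^\beta$. Suppose that the root system of $\fl$ has a
component of type $A_1$ consisting of long roots, or is orthogonal to some long
root. Then $(\g,\fl)$ is monotone.
\end{lem}

\begin{proof}
In both cases $\fl\subset\g^\beta$ for a long root $\beta$, and
Lemma~\ref{lem:reduce} applies.
\end{proof}

\subsection{A family of orthogonal pairs.}\label{subsec:key}

\begin{prop}\label{prop:orth}
For odd $k\ge3$, the pair $(\fso_{2k+2},\fgl_k\times\fgl_1)$ is monotone.
\end{prop}

\begin{proof}
We may take the roots of $\fl$ to be $\ve_a-\ve_b$ with $a,b\le k$, and we may
assume that $V=V(\nu)$. An element of $X(\fl)$ has the form
$\chi=j(\ve_1+\dots+\ve_k)+i\ve_{k+1}$. Set
\[
x:=j+i,\qquad y:=j-i,\qquad p:=\nu_k+\nu_{k+1},\qquad q:=\nu_k-\nu_{k+1}.
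\]
By \S\ref{subsec:branch}, $m_V(\chi)$ is the coefficient of $z^i$ in
$\sum_\tau z^{l_{k+1}}\langle l_1\rangle\cdots\langle l_k\rangle$. The sum is over
the $\tau$ occurring in $V(\nu)$ that satisfy \eqref{eq:pairs} and $\tau_k=j$.

By \eqref{eq:interlace}, the sum is empty unless $j-\nu_k\in\BZ$ and
$|j|\le\nu_k$. In that case, for each even $s\le k-1$, the common value
$\tau_{s-1}=\tau_s$ runs independently over $\nu_{s+1},\nu_{s+1}+1,\dots,\nu_s$.
Formula \eqref{eq:ls} gives $l_s=0$ for even $s\le k-1$, and
$l_s=\nu_s-\nu_{s+1}$ for odd $s\le k-2$. It also gives
\[
l_k=\nu_k-\max\{|\nu_{k+1}|,|j|\},\qquad
l_{k+1}=\sgn(\nu_{k+1}j)\min\{|\nu_{k+1}|,|j|\}.
\]
Thus all terms of the sum are equal. Moreover,
\begin{align*}
l_{k+1}+l_k&=\nu_k-|j-\nu_{k+1}|=\min\{p-j,\ j+q\},\\
l_{k+1}-l_k&=-\nu_k+|j+\nu_{k+1}|=\max\{-p-j,\ j-q\}.
\end{align*}
Write $S_r:=\{r,r-2,\dots,-r\}$. It follows that $z^{l_{k+1}}\langle l_k\rangle$ is
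the sum of the monomials $z^{i'}$ with $j+i'\in S_p$ and $j-i'\in S_q$. There is
no such $i'$ when $j-\nu_k\notin\BZ$ or $|j|>\nu_k$.

By the Clebsch--Gordan rule,
\[
\prod_{\substack{s\le k-1\\ s\text{ even}}}(\nu_s-\nu_{s+1}+1)
\prod_{\substack{s\le k-2\\ s\text{ odd}}}\langle\nu_s-\nu_{s+1}\rangle
=\sum_{r\ge0}c_r\langle r\rangle
\]
with $c_r\in\BZ_{\ge0}$ depending only on $\nu$. Therefore
$m_V(\chi)=\sum_rc_rN_r(x,y)$, where
\[
N_r(x,y):=\#\{t\in S_r\mid x-t\in S_p,\ y+t\in S_q\}.
\]
This number is zero unless $x\equiv p+r$ and $y\equiv q+r\pmod2$. When these
congruences hold, it counts the integers $t\equiv r\pmod 2$ common to three
intervals, with centers $0,x,-y$ and radii $r,p,q$. So it is the positive part of
\[
1+\min\Bigl\{r,\ p,\ q,\ \tfrac{r+p-|x|}{2},\ \tfrac{r+q-|y|}{2},\
\tfrac{p+q-|x+y|}{2}\Bigr\}.
\]
Consequently $m_V(\chi)$ does not decrease if the parities of $x$ and $y$ are kept
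and none of $|x|$, $|y|$, $|x+y|$ increases.

Finally, $x$, $y$ and $x+y$ are the values of $\chi$ on the coroots of
$\ve_k+\ve_{k+1}$, $\ve_k-\ve_{k+1}$ and $\ve_1+\ve_2$. Passing from
$\kappa+\delta$ to $\kappa-\delta$ changes these values by even integers. By
\eqref{eq:concordant}, it does not increase their absolute values. The proposition
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bir}.}\label{subsec:pf-bir}

(1) For each $s$, set $P_s:=w_sPw_s^{-1}\in\mathcal P(L)$. The character
$w_s\delta_s$ is $P_s$-dominant, and we may take $v_{w_s\delta_s}=w_sv_{\delta_s}$.
The map
\[
\iota_s:Y_{P_s}\longrightarrow Y_P,\qquad(gP_s,y)\longmapsto(gw_sP,y),
\]
is an isomorphism that commutes with $G$, with dilations and with the projections
to $\g$. Also, $\iota_s^*\CL_P(\delta_s)=\CL_{P_s}(w_s\delta_s)$, since the duals of
both bundles have the fiber $\BC gw_sv_{\delta_s}$ at $(gP_s,y)$.

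Consider the dominant rational maps
$\iota_s\circ\varphi_{P_s,Q}:Y_Q\dashrightarrow Y_P$. Composing any of them with
$\pi_P$ gives $\pi_Q$. By Lemma~\ref{lem:degree}, $\pi_P$ is birational onto its
image. Hence these $r$ maps are one and the same map $\varphi$. Let $Y'$ be its
domain of definition.

Apply Proposition~\ref{prop:theta} to $P_s$ and $w_s\delta_s$. This gives nonzero
homomorphisms $\varphi^*\CL_P(\delta_s)\to\CL_Q(w_s\delta_s)$ on $Y'$. Their tensor
product is a nonzero, $G$-equivariant, homogeneous homomorphism
$\theta:\varphi^*\CL_P(\chi)\to\CL_Q(\chi')$. We obtain maps
\[
\Gamma_P(\chi)\xrightarrow{\ \varphi^*\ }H^0(Y',\varphi^*\CL_P(\chi))
\xrightarrow{\ \theta\ }H^0(Y',\CL_Q(\chi'))=\Gamma_Q(\chi').
\]
The first is injective because $\varphi$ is dominant, and the second because $Y'$
is irreducible. The equality holds because $Y_Q$ is smooth and $Y_Q\setminus Y'$
has codimension at least $2$. This is the required injection.

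Now choose $Q$ so that $\chi'$ is $Q$-dominant. Lemma~\ref{lem:sections}, applied
to both sides, gives $m_V(\chi)\le m_V(\chi')$.

(2) Let $\kappa,\delta$ be concordant, and choose $P$ so that $\kappa+\delta$ is
$P$-dominant. For a root $\alpha$ of $\fu_P$, the numbers $\kappa(\alpha^\vee)$ and
$\delta(\alpha^\vee)$ have nonnegative sum and nonnegative product. Hence $\kappa$
and $\delta$ are both $P$-dominant. An element of $W$ acting on $\fz$ as $-1$ is
represented by some $w\in N_G(L)$, and $w\delta=-\delta$. Apply (1) with
$(\delta_1,\delta_2)=(\kappa,\delta)$ and $(w_1,w_2)=(1,w)$. \qed

\subsection{Proof of Theorem~\ref{thm:exc}.}\label{subsec:pf-exc}

In all the types listed in the theorem, and in type $B_4$, we have $-1\in W$. So
birational pairs of these types are monotone by Theorem~\ref{thm:bir}\,(2). We
treat the types in an order that makes Lemma~\ref{lem:long} available, and we
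always assume that $\fl\ne\g$.

\paragraph{Type $C_n$.}
A Levi subalgebra $\fgl_{a_1}\times\dots\times\fgl_{a_r}\times\fsp_{2m}$ lies in
$\fsp_{2a_1}\times\dots\times\fsp_{2a_r}\times\fsp_{2m}$. Use
Lemmas~\ref{lem:list}\,(2) and \ref{lem:reduce}. This includes type $A_1=C_1$.

\paragraph{Types $D_4$ and $D_6$.}
Write $\fl=\fgl_{a_1}\times\dots\times\fgl_{a_r}\times\fso_{2m}$ with $m\ne1$.
Lemma~\ref{lem:long} applies if $m=2$, if some $a_s=2$, or if two of the $a_s$ are
equal to $1$. In $\fso_8$ there remain
\[
\fgl_4,\qquad\fgl_1\times\fso_6,\qquad\fgl_3\times\fgl_1,
\]
and in $\fso_{12}$ there remain
\[
\fgl_6,\qquad\fgl_1\times\fso_{10},\qquad\fgl_3\times\fso_6,\qquad
\fgl_3\times\fgl_3,\qquad\fgl_5\times\fgl_1 .
\]
The last entry of each list is covered by Proposition~\ref{prop:orth}, and the
others by Lemma~\ref{lem:list}\,(1)--(3).

\paragraph{Type $G_2$.}
Each short root is orthogonal to a long root. So Lemma~\ref{lem:long} covers every
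proper Levi subalgebra.

\paragraph{Type $F_4$.}
Let $\fl=\fl_J$. If $1\notin J$, then the highest root is orthogonal to the roots
of $\fl$. If $1\in J$ and $2\notin J$, then $\alpha_1$ spans a long component of
type $A_1$. Three subsets remain.
\begin{itemize}
\item For $J=\{1,2\}$, $\fl$ lies in the subalgebra $\fso_8$ spanned by $\ft$ and
the long root spaces, as $\fgl_3\times\fgl_1$.
\item For $J=\{1,2,3\}$, the long roots and $\alpha_3$ generate a subsystem of type
$B_4$. In the corresponding $\fso_9$, we have $\fl=\fgl_1\times\fso_7$.
\item For $J=\{1,2,4\}$, the long roots and $\alpha_4$ generate a subsystem of type
$B_4$. In the corresponding $\fso_9$, we have $\fl=\fgl_3\times\fso_3$.
\end{itemize}
We conclude by Lemma~\ref{lem:reduce}, using type $D_4$ in the first case and
Lemma~\ref{lem:list}\,(1) in the other two.

\paragraph{Type $E_7$.}
We use the list of conjugacy classes of Levi subalgebras (see
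\cite[Chapter~8]{CM}). The classes of proper Levi subalgebras with no component of
type $A_1$ are
\[
\emptyset,\ A_2,\ A_3,\ 2A_2,\ A_4,\ D_4,\ A_3+A_2,\ A_5',\ A_5'',\ D_5,\ D_6
\quad\text{and}\quad A_6,\ A_4+A_2,\ E_6 .
\]
Those in the first group have representatives inside $D_6$, which is orthogonal to
the highest root. The last three are in Lemma~\ref{lem:list}\,(5).

\paragraph{Type $E_8$.}
Here the conjugacy class of a Levi subalgebra is determined by its type. The proper
ones that have no component of type $A_1$ and are not conjugate into $E_7$ are
\[
2A_3,\quad D_4+A_2\quad\text{and}\quad D_7,\quad A_7,\quad A_4+A_3,\quad D_5+A_2 .
\]
The last four are in Lemma~\ref{lem:list}\,(6). The first two are conjugate into
$D_7$, and hence into $\fso_{16}\subset\g$. There they are
$\fgl_4\times(\fgl_1\times\fso_6)$ and $(\fgl_3\times\fgl_1)\times\fso_8$. Both lie
in a subalgebra $\fso_8\times\fso_8$, so Lemma~\ref{lem:reduce} and type $D_4$
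finish the proof. \qed

\subsection{Application to tensor products.}

\begin{lem}\label{lem:stable}
Let $J\subset I$ be stable under the involution induced by $*$. Let
$\lambda,\mu,\nu$ be dominant integral weights with
$\lambda(\alpha_j^\vee)=\mu(\alpha_j^\vee)=0$ for $j\in J$. Then
\[
[V(\lambda)\otimes V(\mu):V(\nu)]\le m^{\fl_J}_{V(\nu)}(\lambda-\mu^*).
\]
Equality holds if $\ell(\nu)\le(\lambda+\mu^*)(\alpha_i^\vee)+1$ for all
$i\in I\setminus J$.
\end{lem}

\begin{proof}
The left-hand side equals $[V(\mu^*)\otimes V(\nu):V(\lambda)]$. By \cite{PRV},
this is the dimension of
\[
\{v\in V(\nu)_{\lambda-\mu^*}\mid
e_i^{\mu^*(\alpha_i^\vee)+1}v=0\text{ for all }i\in I\},
\]
where the $e_i$ are the raising Chevalley generators. For $j\in J$, the vector $v$
has weight $0$ under $\alpha_j^\vee$, and the condition reads $e_jv=0$. So the
conditions for $j\in J$ say exactly that $\fl_J$ acts on $v$ by $\lambda-\mu^*$.
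This gives the inequality.

For $i\notin J$, the vector $e_i^{\mu^*(\alpha_i^\vee)+1}v$ has weight
$(\lambda+\mu^*)(\alpha_i^\vee)+2$ under $\alpha_i^\vee$. The eigenvalues of
$\alpha_i^\vee$ on $V(\nu)$ are at most $\ell(\nu)$. So under the stated bound
these conditions are vacuous.
\end{proof}

\begin{prop}\label{prop:pairs}
In the setting of Theorem~\ref{ithm:tensor}, we have
$m^{\fl_J}_V(\lambda-\mu^*)\le m^{\fl_J}_V(\lambda'-\mu'^{*})$ for every $V$.
\end{prop}

\begin{proof}
Put $\fl:=\fl_J$, $\kappa:=\lambda'-\mu$ and $\delta:=\lambda-\lambda'=\mu'-\mu$.
Then $\kappa,\delta\in X(\fl)$, and
\[
\kappa+\delta=\lambda-\mu,\qquad\kappa-\delta=\lambda'-\mu'.
\]
Since $2\min\{a,b\}=a+b-|a-b|$, the relation $(\lambda,\mu)\preceq(\lambda',\mu')$
is equivalent to \eqref{eq:concordant}. Outside type $E_6$ the involution $*$ is
trivial, and the assertion follows from Theorem~\ref{thm:exc}.

Let $\g$ be of type $E_6$. Decompose $\fz=\fz^+\oplus\fz^-$ into the
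$\pm1$-eigenspaces of $*=-w_0$, where $w_0$ is the longest element of $W$. Let
$\fm$ be the centralizer of $\fz^-$ in $\g$, and set $\fs:=[\fm,\fm]$. The element
$w_0$ fixes $\fz^-$ pointwise, so it lies in the Weyl group of $\fs$. It therefore
fixes the center of $\fm$. That center lies between $\fz^-$ and $\fz$, and $w_0$
acts on $\fz^+$ as $-1$. Hence the center of $\fm$ is $\fz^-$, and
$\fl':=\fl\cap\fs$ is a Levi subalgebra of $\fs$ with center $\fz^+$.

The characters $\lambda-\mu^*$ and $\lambda'-\mu'^{*}$ differ by
$\delta+\delta^*$, so they agree on $\fz^-$. Their restrictions to $\fl'$ are those
of $\kappa+\delta$ and $\kappa-\delta$. Each eigenspace of $\fz^-$ in $V$ is an
$\fs$-module. Thus it suffices to show that $(\fs,\fl')$ is monotone. The diagram
automorphism has the nontrivial orbits $\{1,6\}$ and $\{3,5\}$.

\paragraph{Case 1.} $J$ contains neither orbit. Then the roots of $\fs$ are the
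$*$-fixed roots. They form a system of type $D_4$, and Theorem~\ref{thm:exc} applies.

\paragraph{Case 2.} $J$ contains exactly one orbit. Identify $\ft$ with $\ft^*$ so
that roots have squared length $2$. Then $\fz^-$ is spanned by one of the
differences of fundamental weights $\omega_1-\omega_6$ and $\omega_3-\omega_5$.
Both have squared length $4/3$, so they are conjugate to minuscule weights. Hence
$\fs\cong\fso_{10}$.

Write $\fl'=\fgl_{a_1}\times\dots\times\fgl_{a_r}\times\fso_{2m}$ with $m\ne1$. If
$m=0$, the Weyl group invariant $\ve_1\ve_2\cdots\ve_5$, which has odd degree, is
not identically zero on $\fz^+$. This is impossible because $w_0$ acts there as
$-1$. So $m\ge2$, and $a_s\le3<2m$ for all $s$. Now apply
Lemma~\ref{lem:list}\,(1) and Theorem~\ref{thm:bir}\,(2).

\paragraph{Case 3.} $J$ contains both orbits. Then $\fs=\g$, and $\fl$ is of type
$2A_2$, $2A_2+A_1$, $A_5$ or $E_6$. Apply Lemma~\ref{lem:list}\,(4) and
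Theorem~\ref{thm:bir}\,(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:tensor}]
All four weights vanish on $\alpha_j^\vee$ for $j\in J$. By Lemma~\ref{lem:stable}
and Proposition~\ref{prop:pairs},
\begin{align*}
[V(\lambda)\otimes V(\mu):V(\nu)]&\le m^{\fl_J}_{V(\nu)}(\lambda-\mu^*)\\
&\le m^{\fl_J}_{V(\nu)}(\lambda'-\mu'^{*})=[V(\lambda')\otimes V(\mu'):V(\nu)].
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor:stable}]
Adding $N\sigma$ to all four weights preserves the relation $\preceq$ and the set
$J$. If $J$ is stable under $*$, then Theorem~\ref{ithm:tensor} applies. Otherwise
there is an $i\notin J$ with $\sigma^*(\alpha_i^\vee)=0$. Then
$(\lambda+N\sigma)-(\mu+N\sigma)^*$ takes a value at least $N>\ell(\nu)$ on
$\alpha_i^\vee$, so it is not a weight of $V(\nu)$. By the formula of \cite{PRV}
used above, the left-hand side is zero.
\end{proof}

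\begin{rem}
Suppose that $\g$ is of type $G_2$, $F_4$, $E_7$ or $E_8$, and that
$\lambda+\mu=2\eta$ with $\eta$ integral. Then $(\lambda,\mu)\preceq(\eta,\eta)$.
So Theorem~\ref{ithm:tensor} gives Okounkov's inequality
$[V(\lambda)\otimes V(\mu):V(\nu)]\le[V(\eta)^{\otimes2}:V(\nu)]$ whenever
$\ell(\nu)\le2\eta(\alpha_i^\vee)+1$ for all $i$ with $\eta(\alpha_i^\vee)\ne0$.
\end{rem}

\subsection{Application to parabolic Kostka--Foulkes polynomials.}

For $P\in\mathcal P(L)$, a $P$-dominant $\chi$ and an irreducible $V$, set
\[
K^P_{V,\chi}(q):=\sum_{d\ge0}[\Gamma_P(\chi)_d:V^*]\,q^d .
\]
Choose positive roots that include those of $\fu_P$. Let $\rho$ be their half-sum,
and let $\nu$ be the highest weight of $V$. By \eqref{eq:broer} and Bott's theorem,
\[
K^P_{V,\chi}(q)=\sum_{w\in W}\sgn(w)\,\wp_q\bigl(w(\nu+\rho)-\chi-\rho\bigr),
\]
where $\wp_q(\beta)$ is the coefficient of $e^\beta$ in the product of
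$(1-qe^\alpha)^{-1}$ over the roots $\alpha$ of $\fu_P$. This is the parabolic
version of Lusztig's $q$-analogue of weight multiplicity. The injection in
Theorem~\ref{thm:bir}\,(1) is homogeneous, so we obtain the following.

\begin{cor}\label{cor:graded}
In the setting of Theorem~\ref{thm:bir}\,{\rm(1)}, choose $Q$ so that $\chi'$ is
$Q$-dominant. There is an integer $d\ge0$, independent of $V$, such that
\[
K^Q_{V,\chi'}(q)-q^dK^P_{V,\chi}(q)\in\BZ_{\ge0}[q]
\]
for every irreducible $\g$-module $V$.
\end{cor}

{\small
\begin{thebibliography}{PRV}

\bibitem[BK]{BK} L. Barth and D. Kus, Graded decompositions of fusion products in
rank 2, Kyoto J. Math. {\bf 62} (2022).

\bibitem[BJ]{BJ} R. Biswal and S. Jeralds, Components of
$V(m\rho)\otimes V(n\rho)$, arXiv:2605.29802.

\bibitem[Bo]{Bo} N. Bourbaki, Groupes et alg\`ebres de Lie, Chapitres 4--6,
Hermann, Paris, 1968.

\bibitem[Br]{Br} B. Broer, Line bundles on the cotangent bundle of the flag
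variety, Invent. Math. {\bf 113} (1993), 1--20.

\bibitem[CFS]{CFS} V. Chari, G. Fourier and D. Sagaki, Posets, tensor products and
Schur positivity, Algebra Number Theory {\bf 8} (2014), 933--961.

\bibitem[CM]{CM} D. H. Collingwood and W. M. McGovern, Nilpotent Orbits in
Semisimple Lie Algebras, Van Nostrand Reinhold, New York, 1993.

\bibitem[DFA]{DFA} The dual fusion algebra: Algebraic properties and Schur
positivity, preprint, arXiv:2612.37094.

\bibitem[DP]{DP} G. Dobrovolska and P. Pylyavskyy, On products of $\fsl_n$
characters and support containment, J. Algebra {\bf 316} (2007), 706--714.

\bibitem[Kr]{Kr} M. Kr\"amer, Sph\"arische Untergruppen in kompakten
zusammenh\"angenden Liegruppen, Compositio Math. {\bf 38} (1979), 129--153.

\bibitem[LPP]{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, Schur positivity and
Schur log-concavity, Amer. J. Math. {\bf 129} (2007), 1611--1622.

\bibitem[Mc]{Mc} W. M. McGovern, Rings of regular functions on nilpotent orbits and
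their covers, Invent. Math. {\bf 97} (1989), 209--217.

\bibitem[Mo]{Mo} A. I. Molev, A weight basis for representations of even orthogonal
Lie algebras, Adv. Stud. Pure Math. {\bf 28} (2000).

\bibitem[Na]{Na} Y. Namikawa, Birational geometry of symplectic resolutions of
nilpotent orbits, Adv. Stud. Pure Math. {\bf 45} (2006), 75--116.

\bibitem[Ok]{Ok} A. Okounkov, Log-concavity of multiplicities with application to
characters of $U(\infty)$, Adv. Math. {\bf 127} (1997), 258--282.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
Representations of complex semi-simple Lie groups and Lie algebras, Ann. of Math.
{\bf 85} (1967), 383--429.

\bibitem[Ri]{Ri} R. W. Richardson, Conjugacy classes in parabolic subgroups of
semisimple algebraic groups, Bull. London Math. Soc. {\bf 6} (1974), 21--24.

\bibitem[Sp]{Sp} D. E Speyer, $L$-log-concavity and a proof of the conjecture of
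Lam, Postnikov and Pylyavskyy, preprint, 2026.

\bibitem[Ts]{Ts} C. Tsukamoto, Spectra of Laplace--Beltrami operators on
$SO(n+2)/SO(2)\times SO(n)$ and $Sp(n+1)/Sp(1)\times Sp(n)$, Osaka J. Math.
{\bf 18} (1981), 407--426.

\end{thebibliography}
}

\end{document}
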